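\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\,\mathsf{d}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\sfh}{\mathsf{h}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\fre}{\mathfrak{e}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frb}{\mathfrak{b}}

\begin{document}

\title[Weakly deformed soft waveguides: a short proof]
{A short proof of the bound state asymptotics for weakly deformed soft waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of a theorem of Exner, Kondej and Lotoreichik on the planar Schr\"odinger operator whose potential is a channel of constant depth and of width $d+\eps f(x)$, with $f$ continuous and compactly supported. For small $\eps>0$, the theorem gives exactly one eigenvalue below the essential spectrum if $\int_\R f\dd x>0$, locates it up to an $\OO(\eps^3)$ error, and excludes such eigenvalues if $\int_\R f\dd x<0$. We deduce all these claims from one elementary inequality for the quadratic form and one trial function. The asymptotics of the eigenfunction follows as a corollary.
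\end{abstract}

\maketitle

\section{Introduction}

A small change in the shape of a quantum waveguide can trap a particle; the monograph \cite{EK15} describes many effects of this kind. For a Dirichlet strip with a small bulge, the binding energy was found by Bulla, Gesztesy, Renger and Simon \cite{BGRS97}. They used the Birman--Schwinger technique, which goes back in this context to \cite{Si76}. Other asymptotic methods for eigenvalues near a threshold can be found in \cite{BZZ21,N10}.

In a \emph{soft} waveguide \cite{Ex20} the confinement comes from a potential well of finite depth. The weak deformation problem for this model was solved by Exner, Kondej and Lotoreichik \cite{EKL24}, whose proof is the only one known to us. They split the Birman--Schwinger operator into a singular rank-one part and a remainder, prove that the remainder is small and norm continuous, and solve a scalar implicit equation with the help of a Neumann series. Uniqueness of the eigenvalue requires a separate counting argument.

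Here we prove their theorem without using resolvents. The two straight ends of the guide are estimated from below by a boundary term. On the piece that remains, the threshold is an \emph{isolated} simple eigenvalue, and both the boundary term and the deformation are small perturbations. Completing a square then gives one inequality, Proposition~\ref{prop}, which contains the uniqueness, the non-existence and the sharp lower bound at once.

The ingredients have been used before. The closest work in method is that of Frank, Morozov and Vugalter \cite{FMV11}, who derived weak coupling asymptotics for half-line operators variationally, also by cutting at a finite distance. Their lower bound rests on a convergence rate for the eigenfunctions, whereas ours needs no information about eigenfunctions. Variational lower bounds in which the straight ends of a guide are minimized out go back at least to Exner and Vugalter \cite{EV96}. Counting eigenvalues by means of the Neumann problem on a central piece is standard, see \cite{P17} and the references there. Finally, the separation of the lowest transverse mode and the $\OO(\eps)$ bound on the thin layer have counterparts for the resolvent in \cite{EKL24}. What we add is the way these tools are combined.

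\subsection{The waveguide and its Hamiltonian}

Fix $\alpha,d>0$ and a continuous function $f\colon\R\to\R$ supported in a bounded interval $(-L,L)$. Throughout the paper $\eps>0$ satisfies $\eps\|f\|_\infty<d$. We study the self-adjoint operator in $L^2(\R^2)$ given on $H^2(\R^2)$ by
\[
 \sfH_\eps:=-\Delta-\alpha\chi_{\Omega_\eps},\qquad
 \Omega_\eps:=\{(x,y)\in\R^2\colon 0<y<d+\eps f(x)\},
\]
where $\chi$ denotes the characteristic function.

The cross-section of the straight guide is the square well $\sfh:=-\partial_y^2-\alpha\chi_{[0,d]}$ in $L^2(\R)$, about which we need only the following textbook facts. The bottom of its spectrum is a simple isolated eigenvalue $\mu_1<0$, so that
\[
 \mu_2:=\inf\big(\sigma(\sfh)\setminus\{\mu_1\}\big)>\mu_1 .
\]
The normalized eigenfunction $v_1\in H^2(\R)$ can be chosen strictly positive. Both $v_1$ and $v_1'$ are bounded, hence $v_1^2$ is Lipschitz.

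We write $\lambda_1(\eps):=\inf\sigma(\sfH_\eps)$ and let $N(\eps)$ be the rank of the spectral projection of $\sfH_\eps$ for the interval $(-\infty,\mu_1)$. By Weyl's theorem the essential spectrum of $\sfH_\eps$ is $[\mu_1,\infty)$, although the proofs do not use this. Finally, we put
\begin{equation}\label{eq:delta}
 \delta:=a\eps,\qquad a:=\frac{\alpha v_1^2(d)}{2}\int_\R f(x)\dd x .
\end{equation}

\subsection{Main results}

Our main goal is the following statement, which is \cite[Thm.~1.1]{EKL24}.

\begin{theorem}\label{thm}
\textup{(i)} If $\int_\R f\dd x>0$, then $N(\eps)=1$ for all small enough $\eps>0$, and
\[
 \lambda_1(\eps)=\mu_1-\eps^2\,\frac{\alpha^2v_1^4(d)}{4}
 \left(\int_\R f(x)\dd x\right)^2+\OO(\eps^3),\qquad \eps\to0 .
\]
\textup{(ii)} If $\int_\R f\dd x<0$, then $N(\eps)=0$ for all small enough $\eps>0$.
\end{theorem}

In the notation \eqref{eq:delta} the expansion reads $\lambda_1(\eps)=\mu_1-\delta^2+\OO(\eps^3)$. Its proof also yields the eigenfunction asymptotics of \cite[Thm.~1.2]{EKL24}, with the same leading term and the same order of the remainder.

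\begin{theorem}\label{thm:ef}
Let $\int_\R f\dd x>0$ and put
\[
 u_\eps(x,y):=\sqrt{\frac{\alpha}{\eps}}\;v_1(y)\int_\R\int_d^{d+\eps f(x')}
 e^{-\delta|x-x'|}\,v_1^2(y')\dd y'\dd x' .
\]
For small $\eps>0$ there is an eigenfunction $\psi_\eps$ of $\sfH_\eps$ with the eigenvalue $\lambda_1(\eps)$ such that
\[
 \|\psi_\eps-u_\eps\|_{L^2(\R^2)}=\OO(\sqrt\eps),\qquad\text{while}\qquad
 \|u_\eps\|_{L^2(\R^2)}=\sqrt2\,v_1(d)\Big(\int_\R f\dd x\Big)^{1/2}+\OO(\eps).
\]
\end{theorem}

\begin{remark}
The proofs apply without change to any bounded measurable $f$ with compact support. In the critical case $\int_\R f\dd x=0$, Steps~1 and~3 of Section~\ref{s:proof} show that $N(\eps)\le1$ and $\lambda_1(\eps)\ge\mu_1-K^2\eps^4$ for small $\eps$ and some constant $K$. A sufficient condition for binding in this case is obtained in \cite[Thm.~1.3]{EKL24} by a direct trial function computation, which we do not revisit.
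\end{remark}

\section{Preliminaries}

\subsection{The quadratic form}

Norms without a subscript refer to $L^2(\R^2)$. Constants, including those implicit in $\OO(\cdot)$, depend only on $\alpha$, $d$, $f$ and $L$. The deformation is contained in the vertical strip $S:=(-L,L)\times\R$, and we regard $v_1$ also as the element $(x,y)\mapsto v_1(y)$ of $H^1(S)$.

The quadratic form of $\sfH_\eps-\mu_1$, defined on $H^1(\R^2)$, is $\frq_\eps=\fre_{\R^2}-\frp_\eps$, where
\begin{align*}
 \fre_G[u]&:=\int_G\Big(|\nabla u|^2-\big(\alpha\chi_{[0,d]}(y)+\mu_1\big)|u|^2\Big)\dd x\dd y,
 \qquad G\subset\R^2,\\
 \frp_\eps[u]&:=\alpha\int_{-L}^{L}\int_d^{d+\eps f(x)}|u|^2\dd y\dd x .
\end{align*}
The inner integral in $\frp_\eps$ is oriented, so it is non-positive where $f<0$. The region of integration has area $\OO(\eps)$, and $v_1^2(y)=v_1^2(d)+\OO(\eps)$ in it. Therefore
\begin{equation}\label{eq:pv}
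 \frp_\eps[v_1]=2\delta+\OO(\eps^2).
\end{equation}

\subsection{A rank-one lower bound}

For $u\in H^1(\R^2)$ let $c(u):=\frac1{2L}\int_S u\,v_1\dd x\dd y$. Then $c(u)v_1$ is the orthogonal projection of $u|_S$ onto $v_1$ in $L^2(S)$.

\begin{proposition}\label{prop}
There are constants $C,\eta>0$ such that
\begin{equation}\label{eq:key}
 \frq_\eps[u]+k^2\|u\|^2\ \ge\ \big(2(k-\delta)-C(k+\eps)^2\big)\,|c(u)|^2
\end{equation}
holds for all $u\in H^1(\R^2)$ whenever $k\ge0$ and $k+\eps\le\eta$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We first remove the straight ends. Applying $\sfh\ge\mu_1$ to $u(x,\cdot)$ for almost every $x$, we get $\fre_{\R^2\setminus S}[u]\ge\int_{\R^2\setminus S}|\partial_xu|^2$. For almost every $y$,
\[
 \int_L^\infty\big(|\partial_xu|^2+k^2|u|^2\big)\dd x\ \ge\ -k\int_L^\infty\partial_x|u|^2\dd x
 \ =\ k\,|u(L,y)|^2,
\]
and likewise on $(-\infty,-L)$. Integrating over $y$ and dropping $k^2\|u\|^2_{L^2(S)}$, we obtain
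\begin{equation}\label{eq:cut}
 \frq_\eps[u]+k^2\|u\|^2\ge\fre_S[u]+\frb[u],\qquad\text{where}\quad
 \frb[u]:=k\int_{\partial S}|u|^2\dd y-\frp_\eps[u].
\end{equation}
The form $\frb$ is small on $H^1(S)$. Indeed, for $w\in H^1(S)$ we have
\[
 \int_{\partial S}|w|^2\dd y=\frac1L\int_S\partial_x\big(x|w|^2\big)\dd x\dd y
 \le\Big(1+\frac1L\Big)\|w\|^2_{H^1(S)},
\]
while $\sup_y|w(x,y)|^2\le\|w(x,\cdot)\|^2_{H^1(\R)}$ gives $|\frp_\eps[w]|\le\alpha\eps\|f\|_\infty\|w\|^2_{H^1(S)}$. Thus $\frb$ is a symmetric form on $H^1(S)$ of norm at most
\[
 \beta:=\big(1+L^{-1}+\alpha\|f\|_\infty\big)(k+\eps).
\]

\smallskip
\noindent\emph{Step 2.} Next we use the spectral gap on $S$. The form $\fre_S$ on $H^1(S)$ corresponds to an operator with separated variables: the Neumann Laplacian on $(-L,L)$ in $x$, plus $\sfh-\mu_1$ in $y$. Its kernel is therefore spanned by $v_1$, and the rest of its spectrum lies in $[g,\infty)$, where $g:=\min\{\pi^2/(2L)^2,\,\mu_2-\mu_1\}>0$. Writing $u|_S=cv_1+r$ with $c=c(u)$, we thus have $\fre_S[u]=\fre_S[r]\ge g\|r\|^2_{L^2(S)}$. Since also $\|r\|^2_{H^1(S)}\le\fre_S[r]+(\alpha+1)\|r\|^2_{L^2(S)}$ by the definition of $\fre_S$, it follows that
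\begin{equation}\label{eq:gap}
 \fre_S[u]\ge\gamma\|r\|^2_{H^1(S)},\qquad \gamma:=\frac{g}{g+\alpha+1}.
\end{equation}

\smallskip
\noindent\emph{Step 3.} Choose $\eta$ so small that $k+\eps\le\eta$ implies $\beta\le\gamma/2$. We expand $\frb[cv_1+r]$, use \eqref{eq:gap}, and complete the square in $\|r\|_{H^1(S)}$:
\begin{align*}
 \fre_S[u]+\frb[u]
 &\ge|c|^2\,\frb[v_1]-2\beta|c|\,\|v_1\|_{H^1(S)}\|r\|_{H^1(S)}+\frac\gamma2\|r\|^2_{H^1(S)}\\
 &\ge|c|^2\Big(\frb[v_1]-\frac{2\beta^2}{\gamma}\|v_1\|^2_{H^1(S)}\Big).
\end{align*}
By \eqref{eq:pv} we have $\frb[v_1]=2k-2\delta+\OO(\eps^2)$. Together with \eqref{eq:cut} this proves \eqref{eq:key}.
\end{proof}

\section{Proof of Theorem~\ref{thm}}\label{s:proof}

In this section and the next, $\eps>0$ is sufficiently small.

\smallskip
\noindent\emph{Step 1: at most one eigenvalue.} By \eqref{eq:key} with $k=0$, we have $\frq_\eps[u]\ge0$ whenever $c(u)=0$. On the other hand, $\frq_\eps[u]<0$ for every non-zero $u$ in the spectral subspace of $\sfH_\eps$ for $(-\infty,\mu_1)$. The linear functional $c$ is thus injective on this subspace, and so $N(\eps)\le1$.

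\smallskip
\noindent\emph{Step 2: absence of eigenvalues.} Let $a<0$. For $k=0$ the coefficient in \eqref{eq:key} equals $2|a|\eps-C\eps^2>0$. Hence $\frq_\eps\ge0$ and $N(\eps)=0$, which is claim (ii).

\smallskip
\noindent\emph{Step 3: the lower bound.} Let $a\ge0$, and take $k:=\delta+K\eps^2$ with $K:=\frac12C(a+2)^2$. Once $K\eps\le1$, we have $k+\eps\le(a+2)\eps$, so the coefficient in \eqref{eq:key} is non-negative. Consequently,
\begin{equation}\label{eq:lower}
 \lambda_1(\eps)-\mu_1\ge-(\delta+K\eps^2)^2=-\delta^2+\OO(\eps^3).
\end{equation}

\smallskip
\noindent\emph{Step 4: the upper bound.} Let $a>0$ and put
\[
 \phi_\eps(x,y):=\sqrt\delta\,e^{-\delta|x|}\,v_1(y).
\]
Then $\|\phi_\eps\|=1$ and $\fre_{\R^2}[\phi_\eps]=\|\partial_x\phi_\eps\|^2=\delta^2$. Since $e^{-2\delta|x|}=1+\OO(\eps)$ for $|x|\le L$, we get $\frp_\eps[\phi_\eps]=\delta\big(2\delta+\OO(\eps^2)\big)$ in the same way as \eqref{eq:pv}. Hence
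\begin{equation}\label{eq:upper}
 \lambda_1(\eps)-\mu_1\le\frq_\eps[\phi_\eps]=-\delta^2+\OO(\eps^3).
\end{equation}
The right-hand side is negative, so $N(\eps)\ge1$. By Step~1, $N(\eps)=1$ and $\lambda_1(\eps)$ is a simple eigenvalue. The bounds \eqref{eq:lower} and \eqref{eq:upper} give its expansion, which proves claim (i). \qed

\section{Proof of Theorem~\ref{thm:ef}}

We use Eckart's classical argument \cite{Ec30}. Let $\Pi$ be the orthogonal projection onto the eigenspace of $\lambda_1(\eps)$, and put $E:=\mu_1-\lambda_1(\eps)=\delta^2+\OO(\eps^3)$. As $N(\eps)=1$, the spectral theorem gives $\frq_\eps[\phi_\eps]\ge-E\|\Pi\phi_\eps\|^2$. In view of \eqref{eq:upper},
\begin{equation}\label{eq:eckart}
 \|\phi_\eps-\Pi\phi_\eps\|^2=1-\|\Pi\phi_\eps\|^2\le\frac{E+\frq_\eps[\phi_\eps]}{E}=\OO(\eps).
\end{equation}
For $|x'|\le L$ we have $\big||x-x'|-|x|\big|\le L$. The integrand in the definition of $u_\eps$ therefore equals $e^{-\delta|x|}\big(v_1^2(d)+\OO(\eps)\big)$, uniformly in $x\in\R$ and over the region of integration. It follows that, uniformly on $\R^2$,
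\[
 u_\eps=\big(A+\OO(\eps)\big)\phi_\eps,\qquad
 A:=2\sqrt{a/\alpha}=\sqrt2\,v_1(d)\Big(\int_\R f\dd x\Big)^{1/2}.
\]
In particular, $\|u_\eps-A\phi_\eps\|=\OO(\eps)$ and $\|u_\eps\|=A+\OO(\eps)$. By \eqref{eq:eckart}, the function $\psi_\eps:=A\,\Pi\phi_\eps$ is non-zero and satisfies $\|\psi_\eps-u_\eps\|=\OO(\sqrt\eps)$, so it is the required eigenfunction. \qed

\end{document}
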